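# Exact Inference with Granular Instruments under Arbitrary Factor Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-panel theory of Granular Instrumental Variables (GIV) assumes a known number of strong factors and $\sqrt T/N\to0$. It also assumes that unit sizes are i.i.d. and independent of the shocks. I show that this last assumption alone gives confidence sets for the demand and supply elasticities that are valid at every $N$ and $T$.

I then remove the factor model from estimation. A ridge-filtered instrument attains the minimax rate under a general covariance structure, and so does the length of its confidence set.

When a factor model does hold, let $\nu$ be the strength of its weakest factor. Existing theory requires $\nu\asymp N$. With serially independent sub-Gaussian shocks, the usual estimator keeps its normal limit if and only if $\nu\gg N/T+T/N$. Some estimator has that limit if and only if $\nu\gg\sqrt{N/T}+T/N$.

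## 1 Introduction

An aggregate demand elasticity is the slope in
$$d_t=\phi p_t+\varepsilon_t,$$
and least squares does not recover it because the price responds to $\varepsilon_t$. Gabaix and Koijen (2024) instrument the price with a size-weighted sum of unit-level supply shocks. These shocks must first be separated from common factors. Any factor that the first stage misses stays in the instrument.

Ramachandran (2026), hereafter R26, gives the large-panel theory. Its main results, Theorems 5–8, show that the principal-components GIV estimator is asymptotically normal, with a variance that reflects the first stage. They require power-law sizes, a known number of pervasive factors and $\sqrt T/N\to0$. Its Anderson–Rubin test needs the same three conditions. I improve these results in three ways.

First, valid inference needs none of the three conditions. Under the null hypothesis the structural error is observed, and neither it nor the demeaned panel depends on the shares. Permuting the shares therefore gives a test with correct size in finite samples (Theorem 1).

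Second, estimation needs no factor model. Let $s$ be the vector of demeaned shares, and let $r$ be a bounded index of the correlation between the panel and the structural errors. The minimax rate is
$$\frac1{\|s\|}\Big(\frac1{\sqrt T}+\frac r{\sqrt N}\Big).$$
A ridge-filtered instrument and its permutation confidence set attain this rate without knowledge of $r$ (Theorems 2 and 3).

Third, I extend the normal limit of R26 to weak factors and find the strength at which it fails (Theorems 4 and 5). The condition $\sqrt T/N\to0$ is the case $\nu\asymp N$ of $\nu\gg T/N$.

Theorem 6 combines these results in one confidence set. It is valid in finite samples and has the optimal order of length. In the model of R26, its 95% version is asymptotically at most 0.5% longer than the Wald interval.

### 1.1 Related Literature

**GIV theory.** R26 is the closest work. I take from it the model, the equal-weights supply equation and the form of the limiting variance. R26 also uses the variance formula for permutation statistics to bound one aggregation error. Here that formula controls all the first-stage errors. Banafti and Lee (2022) study large panels with strong factors. Hahn, He, Liao and Zhou (2026) treat unknown loadings at fixed $N$, with an idiosyncratic covariance proportional to the identity. Inference in these papers is asymptotic.

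**Randomization inference.** Theorem 1 applies the classical permutation argument. Imbens and Rosenbaum (2005) use it for instruments, and Borusyak and Hull (2023) and Alvarez, Ferman and Oliveira (2022) use it for shift-share designs. The shift-share tests randomize the shocks, whereas I permute the shares. The large-sample analysis follows Hoeffding (1952) and the studentization idea in Chung and Romano (2013).

**Spectral filters.** Shrinking large singular values to remove dense confounding is an idea from Chernozhukov, Hansen and Liao (2017), Ćevid, Bühlmann and Meinshausen (2020) and Guo, Ćevid and Bühlmann (2022). The ridge filter is also the generalized least squares weight in a linear mixed model, which is the model behind Theorem 3.

**Weak factors.** Bai and Ng (2023), Choi and Yuan (2024) and Fan, Yan and Zheng (2024) study principal components with weak loadings. The order $\sqrt{N/T}$ is the spiked-covariance threshold of Baik, Ben Arous and Péché (2005). For regression with interactive effects, Zhu (2019) shows that no interval can be valid under weak factors and also match the standard interval under strong ones. See also Armstrong, Weidner and Zeleneev (2022). In GIV, the random assignment of sizes removes this obstacle.

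Section 2 gives the model and the exact test. Section 3 treats general covariance structures, Section 4 treats weak factors, and Section 5 concludes.

## 2 Exact Inference from Random Sizes

### 2.1 Model

Demand, unit-level supply and market clearing are
$$d_t=\phi_dp_t+\varepsilon_t,\qquad y_t=e\,\phi_sp_t+v_t,\qquad d_t=S'y_t,\qquad t=1,\dots,T.$$
Here $e$ is the $N$-vector of ones, $N\ge2$, and the shares $S$ sum to one. Put $\Delta=\phi_d-\phi_s$ and suppose $1/M\le|\Delta|\le M$ for a constant $M$.

Let $D=I-ee'/N$, $s=DS$ and $x_t=Dy_t=Dv_t$. Write $\bar y_t$ and $\bar v_t$ for cross-sectional means. The matrix $X$ has rows $x_t'$, and $\hat\Sigma=X'X/T$. The equilibrium price satisfies
$$\Delta p=Xs+\bar v-\varepsilon.\tag{1}$$
Both equations have the form $q_t=\phi p_t+Q_t$, where $(q,\phi,Q)$ is $(d,\phi_d,\varepsilon)$ or $(\bar y,\phi_s,\bar v)$. Every result below covers both.

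Limits are taken as $N,T\to\infty$, and $a\ll b$ means $a/b\to0$. The norm $\|\cdot\|$ is the Euclidean or operator norm.

**Assumption 1.** The vector $S$ is exchangeable and independent of $\{(v_t,\varepsilon_t)\}_{t\le T}$, and $s\ne0$.

R26 assumes that sizes are i.i.d. and independent of the loadings and shocks, which implies Assumption 1. Under its power law with index $\mu$, the order of $1/\|s\|$ is $1$, $N^{1-1/\mu}$ or $\sqrt N$ according as $\mu<1$, $1<\mu<2$ or $\mu>2$.

### 2.2 Permuting the Shares

Let $\Pi$ be a uniformly random permutation matrix, independent of the data. For any statistic $\tau$, define
$$\mathrm{pv}(\phi_0)=\mathbb P_\Pi\{\tau(\Pi S,X,q-\phi_0p)\ge\tau(S,X,q-\phi_0p)\},\qquad \mathcal C_\alpha=\{\phi_0:\mathrm{pv}(\phi_0)>\alpha\}.$$
Prices and quantities stay at their observed values when the shares are permuted.

**Theorem 1.** *Under Assumption 1, for all $N$ and $T$,*
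$$\mathbb P(\phi\in\mathcal C_\alpha\mid\text{shocks, ordered shares})\ge1-\alpha.$$
*If the $N!$ values of the statistic are distinct, this probability is at most $1-\alpha+1/N!$.*

*Proof.* At $\phi_0=\phi$, the pair $(X,q-\phi p)=(X,Q)$ is fixed by the conditioning, and $S$ is a uniform rearrangement of the ordered shares. So $\mathrm{pv}(\phi)$ is the fraction of $N!$ fixed numbers that are at least as large as one drawn uniformly from them. At most $\lfloor\alpha N!\rfloor$ draws give a fraction of $\alpha$ or less. Exactly that many do when there are no ties. ∎

The same symmetry controls estimation errors.

**Lemma 1.** *Under Assumption 1, if the matrix $B$ is independent of $S$, then*
$$\mathbb E\big[\|Bs\|^2\mid B,\text{ordered shares}\big]=\frac{\|s\|^2\|BD\|_F^2}{N-1}.$$
*Hence $\|Bs\|=O_p(\|s\|\|B\|_F/\sqrt N)$. The same holds for $B\Pi s$, given the data, for any $B$ that does not depend on $\Pi$.*

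*Proof.* The conditional mean of $ss'$ is permutation invariant, annihilates $e$ and has trace $\|s\|^2$. It therefore equals $\|s\|^2D/(N-1)$. ∎

## 3 GIV without a Factor Structure

A *filter* is a symmetric $N\times N$ matrix $G$ computed from $X$. It defines
$$\hat z=XGs,\qquad\hat\phi=\frac{\hat z'q}{\hat z'p},\qquad\hat m(w)=\frac{GX'w}T,$$
so that $\hat z'w/T=s'\hat m(w)$. I use two filters.

- The *principal-components (PC) filter* projects off the first $k$ eigenvectors of $\hat\Sigma$. It gives the estimator $\hat\phi^{PC}$ of R26.
- The *ridge filter* is $G=(I+\hat\Sigma/\gamma)^{-1}$ for a nonrandom $\gamma>0$. It gives $\hat\phi^R$.

Let $\mathcal C^R_\alpha$ be the set of Theorem 1 for the ridge filter and $\tau(S,X,w)=|s'\hat m(w)|$. It contains $\hat\phi^R$, where the statistic is zero. Its length can be bounded with no assumption on the distribution of the shocks.

**Proposition 1.** *Suppose Assumption 1 holds. For the ridge filter, put*
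$$J=s'G\hat\Sigma s,\qquad R=\frac{\max\{\|\hat m(\varepsilon)\|,\|\hat m(\bar v)\|\}}{\sqrt{N-1}},\qquad c=\alpha^{-1/2}+\delta^{-1/2}.$$
*The following holds with probability at least $1-2\delta$. If $J\ge8c\|s\|R$ and $J\ge16\gamma\|s\|^2/\{\alpha(N-1)\}$, then*
$$\sup_{\phi_0\in\mathcal C^R_\alpha}|\phi_0-\phi|\le\frac{2c|\Delta|\,\|s\|R}{J}.$$

*Proof.* See Appendix B.1. The argument applies Chebyshev's inequality to the permutation distribution.

### 3.1 Assumptions

Fix $\pi>0$ and a nonincreasing sequence $\mathfrak a_j$ with $\sum_j\mathfrak a_j^{\pi/(2+\pi)}<\infty$. Call a process *regular* if its second moments do not depend on $t$ and its strong mixing coefficients are at most $\mathfrak a_j$. This is the mixing rate in R26.

**Assumption 2.** The process $(v_t,\varepsilon_t)$ is regular. With $\Sigma=\mathbb Ex_tx_t'$:

1. $\Sigma\succeq D/M$ and $\operatorname{tr}\Sigma\le MN$.
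2. $\|a'x_t\|_{L^{4+2\pi}}\le M(a'\Sigma a)^{1/2}$ for all $a$.
3. $\|\varepsilon_t\|_{L^{4+2\pi}}\le M$ and $\|\bar v_t\|_{L^{4+2\pi}}\le M$.

This allows any number of factors, of any strengths. It does not require any component of $v_t$ to be uncorrelated with $\varepsilon_t$. Define the *confounding index* $r$ and the rate $\rho$ by
$$r=\max_{Q\in\{\varepsilon,\bar v\}}\big\|(I+\Sigma)^{-1}\mathbb E[x_tQ_t]\big\|,\qquad\rho=\frac1{\sqrt T}+\frac r{\sqrt N}.$$
Appendix B.2 shows that $r\le M/2$.

### 3.2 The Optimal Rate

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, $\gamma\asymp1+N/T$ and $\rho/\|s\|\to_p0$. Then*
$$|\hat\phi^R-\phi|\le\sup_{\phi_0\in\mathcal C^R_\alpha}|\phi_0-\phi|=O_p(\rho/\|s\|).$$

*Proof.* See Appendix B.2. I show that $R=O_p(\rho)$ and $\|s\|^2/J=O_p(1)$ in Proposition 1.

The rate cannot be improved at any $\Sigma$, even when $\Sigma$ is known.

**Theorem 3.** *Let $M$ exceed a constant that depends only on $\pi$. For each $\delta>0$ there is $c=c(\delta,M)>0$ with the following property. Fix $N$, $T$, a law of $S$ as in Assumption 1, a number $r_0\in[0,1]$, and a matrix $\Sigma$ with $\Sigma e=0$ that satisfies Assumption 2.1. For every estimator $\tilde\phi$ there is a Gaussian, serially independent economy satisfying Assumptions 1 and 2, with this $\Sigma$ and with $r\le r_0$, in which*
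$$\mathbb P\Big(|\tilde\phi-\phi|\le c\min\Big\{1,\frac{T^{-1/2}+r_0N^{-1/2}}{\|s\|}\Big\}\Big)\le\delta.$$

*Proof.* See Appendix D.2.

Any point of a confidence set is an estimator, so the bound also applies to the diameter of a valid confidence set.

**Corollary 1.** *Let the sizes be i.i.d., positive, continuously distributed and independent of the shocks. Some estimator is consistent along every sequence of economies satisfying Assumption 2 if and only if $T\|s\|^2\to_p\infty$ and the sizes have an infinite second moment. In that case $\hat\phi^R$ is consistent.*

*Proof.* See Appendix B.3.

Under a power law, the factor model is thus unnecessary for consistency exactly when $\mu\le2$.

## 4 GIV with Weak Factors

### 4.1 Assumptions

I now return to the factor model $v_t=eF_{1t}+\Lambda F_t+u_t$, where $\Lambda$ is $N\times k$ and $k$ is fixed. Random loadings that are independent of $S$ and the shocks are handled by conditioning. Define
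$$z_t=s'u_t,\qquad\bar Q_t=Q_t-\mathbb E[Q_tF_t']F_t,\qquad V=\operatorname{Var}\Big(T^{-1/2}\sum_tz_t\bar Q_t\,\Big|\,S\Big).$$

**Assumption 3.** The process $(F_{1t},F_t,u_t,\varepsilon_t)$ is regular, and:

1. $\Lambda$ is nonrandom, $e'\Lambda=0$, $\|\Lambda\|^2\le MN$ and $\mathbb EF_tF_t'=I_k$.
2. $\Omega=\mathbb Eu_tu_t'\succeq I/M$ and $\mathbb E[u_t(F_{1t},F_t',\varepsilon_t)]=0$.
3. $\|a'u_t\|_{L^{8+2\pi}}\le M\|a\|$ for all $a$, and $F_{1t}$, $F_t$, $\varepsilon_t$ have $L^{8+2\pi}$ norms at most $M$.
4. $\|s\|^2/V=O_p(1)$ for the equation being estimated.

The *strength* of the weakest factor is $\nu=\lambda_{\min}(\Lambda'\Lambda)$. Assumption 3 implies Assumption 2, with a larger $M$ and with
$$r\le C(1+\nu)^{-1/2}\tag{2}$$
(Appendix C.1). Theorem 2 therefore covers every factor strength.

Let $U$ have rows $(Du_t)'$, so that $X=F\Lambda'+U$. Let $\omega\ge1+N/T$ be any nonrandom sequence with $\|U\|^2/T=O_p(\omega)$. The choice $\omega=1+N/\sqrt T$ is always available. Under the common condition $\|U\|^2=O_p(N+T)$, one can take $\omega=1+N/T$.

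### 4.2 The Normal Limit

The conclusion of R26 is
$$\frac{\hat\phi-\phi}{\mathrm{se}}\to_dN(0,1),\qquad\mathrm{se}=\frac{\sqrt{V/T}}{|\Gamma|},\qquad\Gamma=\frac{s'\Omega S}\Delta.\tag{3}$$
R26 writes $V$ as its limit in $T$. For supply it uses a residual that differs from $\bar Q_t$ by $O_p(N^{-1/2})$.

Put $\xi=U'\bar Q/T-\mathbb E[Du_t\bar Q_t]$. The first stage affects the estimator as follows.

**Proposition 2.** *Suppose Assumptions 1 and 3 hold and $\nu\gg\omega+T/N$. Use either the PC filter or a ridge filter with $\omega\ll\gamma\ll\sqrt{N\nu/T}$. Then, for both $Q=\varepsilon$ and $Q=\bar v$,*
$$\frac{\hat z'Q}T=s'\xi+o_p\Big(\frac{\|s\|}{\sqrt T}\Big),\qquad\|\hat z-z\|=o_p(\sqrt T\|s\|).\tag{4}$$

*Proof.* See Appendix C.2. By Lemma 1, only norm bounds on the first stage are needed.

**Theorem 4.** *Under the conditions of Proposition 2 and $T\|s\|^2\to_p\infty$, the limit (3) holds. The conditional distribution function given $S$ also converges to $\Phi$ in probability.*

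*Proof.* See Appendix C.3.

When $\omega=1+N/T$, the strength condition is $\nu\gg N/T+T/N$. An admissible $\gamma$ then exists, so (3) can be attained without knowing $k$. If also $N\asymp T$, any $\nu\to\infty$ suffices.

#### 4.2.1 Comparison with Ramachandran (2026)

The assumptions of R26 imply Assumptions 1 and 3 with $\nu\asymp N$. In particular, its Rosenthal-type condition gives the bound on $a'u_t$. With $\omega=1+N/\sqrt T$, the condition $\nu\gg\omega+T/N$ reduces to $\sqrt T/N\to0$. The condition $T\|s\|^2\to_p\infty$ holds in both its strong and its nearly weak regime. Theorem 4 therefore contains the normal limits in its Theorems 5–8, with conditional convergence understood in probability.

### 4.3 Sharp Thresholds for Factor Strength

Fix laws for $S$ and a sequence $\nu$ with $1\le\nu\le N$. Let $\mathcal E(\nu)$ consist of the sequences of economies that meet the following conditions for some $M$ and some known $k$:

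- Assumptions 1 and 3 hold, and $\lambda_{\min}(\Lambda'\Lambda)\ge\nu$.
- The shocks are independent over $t$, and $\mathbb E\exp(a'u_t)\le\exp(M\|a\|^2)$ for all $a$.

**Theorem 5.** *Suppose $T\|s\|^2\to_p\infty$.*

1. *The estimator $\hat\phi^{PC}$ satisfies (3) throughout $\mathcal E(\nu)$ if and only if $\nu\gg N/T+T/N$.*
2. *Some estimator satisfies (3) throughout $\mathcal E(\nu)$ if and only if $\nu\gg\sqrt{N/T}+T/N$.*
3. *The rate given by Theorem 2 and (2) is optimal. For each $\delta>0$ there is $c>0$ such that every estimator has a sequence in $\mathcal E(\nu)$ along which*
$$\limsup\mathbb P\Big(|\tilde\phi-\phi|\le c\min\Big\{1,\frac{T^{-1/2}+(N\nu)^{-1/2}}{\|s\|}\Big\}\Big)\le\delta.$$

*Proof.* Sufficiency is in Appendix C.5, and the lower bounds are in Appendix D.3. For $N\gg T$, the estimator in part 2 projects each half of the sample on the row space of the other half before extracting principal components.

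### 4.4 Inference

Let $K$ be the $T\times T$ residual maker of the first $k$ principal components of $X$. For a series $g$ and an integer bandwidth $b$, let
$$[g]_b^2=\frac1T\sum_{t,t'}\Big(1-\frac{|t-t'|}b\Big)_+g_tg_{t'}$$
be the Bartlett variance estimator. With the PC instrument, define
$$\tau^{PC}(S,X,w)=\frac{|\hat z'w|}{\sqrt T\,[\hat z\circ Kw]_b},$$
where $\circ$ is the entrywise product and the ratio is zero if the denominator vanishes. Its square is the Anderson–Rubin statistic of R26.

Let $\mathrm{pv}^{PC}$ and $\mathcal C^{PC}_\alpha$ be the permutation p-value and confidence set for this statistic. For $0<\alpha'<\alpha$ and $\gamma\asymp1+N/T$, I propose
$$\mathcal C^*=\mathcal C^R_{\alpha'}\cap\mathcal C^{PC}_{\alpha-\alpha'}.$$

**Theorem 6.**

1. *Under Assumption 1, $\mathbb P(\phi\in\mathcal C^*)\ge1-\alpha$ for all $N$, $T$, $k$ and $b$.*
2. *Under the conditions of Theorem 2, $\sup_{\phi_0\in\mathcal C^*}|\phi_0-\phi|=O_p(\rho/\|s\|)$.*
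3. *Suppose the conditions of Theorem 4 hold, $b\to\infty$, $b^4/T\to0$ and $b\omega/\nu\to0$. Then, for every $L$,*
$$\sup_{|\phi_0-\phi|\le L\,\mathrm{se}}\Big|\mathrm{pv}^{PC}(\phi_0)-2\Phi\big(-|\hat\phi^{PC}-\phi_0|/\mathrm{se}\big)\Big|\to_p0,$$
*and*
$$\sup_{\phi_0\in\mathcal C^*}\frac{|\phi_0-\hat\phi^{PC}|}{\mathrm{se}}\le\Phi^{-1}\Big(1-\frac{\alpha-\alpha'}2\Big)+o_p(1).$$

*Proof.* Parts 1 and 2 follow from Theorems 1 and 2 and a union bound. Part 3 is proved in Appendix C.4.

With $\alpha=0.05$ and $\alpha'=0.001$, the last bound is $1.969$, against $1.960$ for the Wald interval. A smaller $\alpha'$ makes the gap as small as desired.

**Remark (Scope).** Exact coverage averages over the assignment of sizes to units. It can fail if size predicts loadings or volatility, which R26 also excludes. Some restriction of this kind is needed. In the model $p=\theta Xs+X\beta+\eta$ of Appendix D.2, the pairs $(\theta,\beta)$ and $(\theta+a,\beta-as)$ give the same data once $\beta$ may depend on $S$. I do not treat controls that depend on $S$, such as lagged quantities.

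## 5 Conclusion

Random assignment of sizes, already assumed in large-panel GIV theory, is enough for valid inference. The factor structure matters only for precision. Its effect on the optimal rate is the term $r/\sqrt N$, and a ridge filter adapts to that term. When the factors are strong enough, the familiar normal limit returns and finite-sample validity has an arbitrarily small first-order cost.

## Appendix A. Probability Tools

**Moments.** Davydov's inequality bounds the covariance of two variables at lag $j$ by $8\mathfrak a_j^{1-2/l}$ times the product of their $L^l$ norms. Take $l=2+\pi$. If $a_t$ and $b_t$ are fixed linear combinations of the date-$t$ shocks, then
$$\Big\|\frac1T\sum_ta_tb_t-\mathbb Ea_tb_t\Big\|_{L^2}\le\frac C{\sqrt T}\sup_t\|a_t\|_{L^{4+2\pi}}\sup_t\|b_t\|_{L^{4+2\pi}}.\tag{A.1}$$
For vectors, I sum the squared bounds over an orthonormal basis. Conditionally on $S$, the coefficients may depend on $S$.

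**Central limit theorem.** Consider a centered triangular array that is bounded in $L^l$ with $l>2$ and is strong mixing of size $-l/(l-2)$. If the variance of $T^{-1/2}$ times its sum is bounded away from zero, the standardized sum is asymptotically $N(0,1)$ (White 2001, Theorem 5.20).

Here $\mathfrak a_j\le Cj^{-(2+\pi)/\pi}$ and $(2+\pi)/\pi>(4+\pi)/(2+\pi)$. So the theorem applies with $l=4+\pi$ to $\sqrt T\,a'\xi$, along every bounded sequence of vectors $a$ whose variances are bounded away from zero. The convergence is therefore uniform over such vectors.

**Random matrices.** A $T\times n$ matrix with independent rows that satisfy the sub-Gaussian bound of Section 4.3 has norm $O_p(\sqrt{T+n})$. If a $T\times n$ matrix $W$ has i.i.d. $N(0,1)$ entries and $T/n\to0$, then $\|WW'/n-I\|\to_p0$ (Vershynin 2018, Sections 4.4 and 4.6).

## Appendix B. Proofs for GIV without a Factor Structure

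### B.1 Proof of Proposition 1

By Lemma 1 and Chebyshev's inequality, with probability at least $1-2\delta$ we have $|s'\hat m(Q)|\le\|s\|R/\sqrt\delta$ for both $Q$.

Take $\phi_0=\phi+h\in\mathcal C^R_\alpha$ and put $a=\hat m(Q)-h\hat m(p)$. The same inequality for $\Pi s$, together with $\mathrm{pv}(\phi_0)>\alpha$, gives
$$|s'a|\le\frac{\|s\|\|a\|}{\sqrt{\alpha(N-1)}}.$$
By (1), $\Delta\hat m(p)=G\hat\Sigma s+\hat m(\bar v)-\hat m(\varepsilon)$. Since $0\preceq G\hat\Sigma\preceq\gamma I$, we have $\|G\hat\Sigma s\|^2\le\gamma J$. The triangle inequality on both sides now yields
$$\frac{|h|}{|\Delta|}\Big(J-2c\|s\|R-\|s\|\sqrt{\frac{\gamma J}{\alpha(N-1)}}\Big)\le c\|s\|R.$$
Under the stated conditions, each subtracted term is at most $J/4$. ∎

### B.2 Proof of Theorem 2

**Step 1 (numerator).** Fix $Q$. Put $\beta=(I+\Sigma)^{-1}\mathbb E[x_tQ_t]$ and $\eta_t=Q_t-x_t'\beta$. Then $\mathbb E[x_t\eta_t]=\beta$, and
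$$\|\beta\|^2+\beta'\Sigma\beta=\mathbb E[\beta'x_tQ_t]\le M(\beta'\Sigma\beta)^{1/2}.$$
Hence $\beta'\Sigma\beta\le M^2$ and $\|\beta\|\le M/2$, and $\eta_t$ is bounded in $L^{4+2\pi}$.

If $N\ge T$, the singular values of $GX'/\sqrt T$ are at most $\sqrt\gamma/2$. So $\|\hat m(Q)\|=O_p(\sqrt{N/T})$.

If $N<T$, then $\gamma$ is bounded, and (A.1) gives
$$\|\hat m(Q)\|\le\|G\hat\Sigma\beta\|+\|X'\eta/T\|\le(\gamma+1)\|\beta\|+O_p\big(\sqrt{\operatorname{tr}\Sigma/T}\big).$$
In both cases $R=O_p(\rho)$.

**Step 2 (denominator).** Put $w=(\Sigma+\gamma I)^{-1}s$ and
$$j=w'\Sigma s=\|\Sigma w\|^2+\gamma w'\Sigma w.$$
Since $\Sigma\succeq D/M$, we have $j\ge\|s\|^2/(1+M\gamma)$, and so $\|s\|^2\le C\gamma j$. Lemma 1 gives $s'\Sigma s=O_p(\|s\|^2)=O_p(\gamma j)$. By (A.1) given $S$,
$$w'\hat\Sigma s=j+O_p\big(\sqrt{w'\Sigma w\;s'\Sigma s/T}\big)=j(1+o_p(1)),$$
$$w'\hat\Sigma(\hat\Sigma+\gamma I)w=O_p\big(\|\Sigma w\|^2+(N/T+\gamma)w'\Sigma w\big)=O_p(j).$$
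The Cauchy–Schwarz inequality gives
$$J=\gamma s'\hat\Sigma(\hat\Sigma+\gamma I)^{-1}s\ge\frac{\gamma(w'\hat\Sigma s)^2}{w'\hat\Sigma(\hat\Sigma+\gamma I)w}.$$
Thus $\|s\|^2/J\le C\gamma j/J=O_p(1)$.

**Step 3 (conclusion).** We have $R/\|s\|\to_p0$ and $\gamma/N\to0$. For each $\delta$, the two conditions of Proposition 1 therefore hold with probability tending to one. ∎

### B.3 Proof of Corollary 1

Apply Theorem 2 with $r\le M/2$, and Theorem 3 with $r_0=1$ and $\Sigma=D$. They show that a consistent estimator exists if and only if $\min(N,T)\|s\|^2\to_p\infty$.

Let $m_1$ and $m_2$ be the first two sample moments of the sizes. Then $N\|s\|^2=m_2/m_1^2-1$, which has a finite limit if the second moment is finite. Otherwise $m_2\to\infty$. If $\hat P_L$ is the fraction of sizes above $L$, then $m_1\le L+(m_2\hat P_L)^{1/2}$. Letting $N\to\infty$ and then $L\to\infty$ gives $m_1^2/m_2\to0$. ∎

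## Appendix C. Proofs for GIV with Weak Factors

Write
$$\kappa=\sqrt{N/T},\quad A=\Lambda(\Lambda'\Lambda)^{-1},\quad P=A\Lambda',\quad\psi=\mathbb E[F_tQ_t],\quad m_u=\mathbb E[Du_t\bar Q_t].$$
Then $\|A\|=\nu^{-1/2}$. The vector $m_u$ is $0$ for demand and $D\Omega e/N$ for supply, so $\|m_u\|\le CN^{-1/2}\le C'\nu^{-1/2}$.

### C.1 Consequences of Assumption 3

We have $\Sigma=\Lambda\Lambda'+D\Omega D$ and $\|a'x_t\|_{L^{4+2\pi}}\le C(\|\Lambda'a\|+\|Da\|)$. These give Assumption 2.

Next, $\mathbb E[x_tQ_t]=\Lambda\psi+m_u$ and $\Lambda=(I+\Sigma)A-(I+D\Omega D)A$. Hence $r\le C\nu^{-1/2}$. Since $r$ is also bounded, (2) follows.

Finally, (A.1) gives $\|U'U/T-D\Omega D\|_F=O_p(N/\sqrt T)$, so $\omega=1+N/\sqrt T$ is admissible.

### C.2 Proof of Proposition 2

The strength condition gives $\nu\to\infty$, $\nu^{-1/2}=o(\kappa)$ and $\kappa^2/\nu\to0$.

**Step 1 (moments).** By (A.1), the quantities $F'F/T-I$, $F'\bar Q/T$, $P\xi$ and $PU'F/T$ are $O_p(T^{-1/2})$. Also,
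$$\|\xi\|+\|U'F/T\|=O_p(\kappa),\qquad\|U'UA/T\|=O_p\big((1+\kappa)\nu^{-1/2}\big).$$
Therefore
$$\|X'UA/T\|\le\|\Lambda\|\|F'UA/T\|+\|U'UA/T\|=o_p(\kappa).$$
Since $XA=F+UA$, we obtain, in norm,
$$\Lambda\frac{F'F}T+O_p(\kappa)=\frac{X'F}T=\hat\Sigma A+o_p(\kappa).\tag{C.1}$$

**Step 2 (filters).** Both filters satisfy $\|G\|\le1$. I claim that both satisfy
$$\|G\hat\Sigma A\|=o_p(\kappa),\qquad\|G\Lambda\|=O_p(\kappa),\qquad\|(I-G)(I-P)\|=o_p(1).\tag{C.2}$$

For the PC filter, $\|XG\|$ is the $(k+1)$th singular value of $X$, so $\|XG\|\le\|U\|$. Because $G\hat\Sigma=G\hat\Sigma G$,
$$\|G\hat\Sigma A\|\le O_p(\omega/\nu)\|G\Lambda\|=o_p(\|G\Lambda\|).$$
Multiplying (C.1) by $G$ gives the second claim, and the first follows. The projections $I-G$ and $P$ both have rank $k$, so
$$\|I-G-P\|=\|GP\|\le\|G\Lambda\|\nu^{-1/2}=O_p(\kappa/\sqrt\nu).\tag{C.3}$$
This gives the third claim.

For the ridge filter, $\|G\hat\Sigma A\|\le\gamma\nu^{-1/2}=o(\kappa)$, and (C.1) then gives the second claim. Since $(I-G)^2\preceq\hat\Sigma/\gamma$ and $X(I-P)=U(I-P)$,
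$$\|(I-G)(I-P)\|^2\le\frac{\|U\|^2}{T\gamma}=o_p(1).$$

**Step 3 (the moment).** Let $\hat\psi=\psi+O_p(T^{-1/2})$ be the least squares coefficient of $Q$ on $F$. Then
$$\frac{X'Q}T=\frac{X'F}T\hat\psi+\xi+m_u-\frac{U'F}T(\hat\psi-\psi).$$
By (C.1) and (C.2), $\hat m(Q)=G\xi+o_p(\kappa)$. Moreover,
$$\|(I-G)\xi\|\le\|P\xi\|+o_p(\|\xi\|)=o_p(\kappa).$$
So $\|\hat m(Q)-\xi\|=o_p(\kappa)$. This vector is independent of $S$, and Lemma 1 gives the first part of (4).

**Step 4 (the instrument).** We have $\hat z-z=(XG-U)s$, and
$$\|XG-U\|_F\le\|F\|_F\|G\Lambda\|+\|UP\|_F+\|U\|_F\|(I-P)(I-G)\|.$$
The three terms are $O_p(\sqrt N)$, $O_p(\sqrt T)$ and $o_p(\sqrt{NT})$. Lemma 1 gives the second part of (4). ∎

### C.3 Proof of Theorem 4

By (4) and (A.1), $\hat z'Q/T=O_p(\|s\|/\sqrt T)=o_p(\|s\|^2)$ for both $Q$. By Lemma 1, $\|\Lambda's\|=O_p(\|s\|)$, and so $\|Xs\|=O_p(\sqrt T\|s\|)$. Equations (1), (4) and (A.1) now give
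$$\frac{\Delta\hat z'p}T=\frac{z'(z+F\Lambda's)}T+o_p(\|s\|^2)=s'\Omega s+o_p(\|s\|^2).$$
Lemma 1 also gives $s'\Omega S-s'\Omega s=s'\Omega e/N=O_p(\|s\|/N)$. This is $o_p(\|s\|^2)$, because $T\ll N\nu\le MN^2$ and $T\|s\|^2\to_p\infty$.

Hence $\hat z'p/(T\Gamma)\to_p1$, and
$$\frac{\hat\phi-\phi}{\mathrm{se}}=\operatorname{sign}(\Gamma)\,Z(S)+o_p(1),\qquad Z(S)=\frac{\sqrt T\,s'\xi}{\sqrt V}.$$
The central limit theorem of Appendix A, applied given $S$ with $a=s/\|s\|$, completes the proof. ∎

### C.4 Proof of Theorem 6, Part 3

Put $\epsilon=\sqrt{\omega/\nu}$. Up to constants, $\epsilon$ is at least each of $N^{-1/2}$, $T^{-1/2}$, $\nu^{-1/2}$ and $\kappa/\sqrt\nu$. For a series $g$, write $|g|_l=(T^{-1}\sum_t\|g_t\|^l)^{1/l}$. The map $[\cdot]_b$ is a seminorm, and $[g]_b\le\sqrt b\,|g|_2$.

**Step 1 (estimated scores).** Let $\hat u_t=Gx_t$ and $\tilde u_t=Du_t$. Then
$$\hat u_t-\tilde u_t=G\Lambda F_t-P\tilde u_t-(I-G-P)\tilde u_t.$$
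By (C.2) and (C.3), $|\hat u-\tilde u|_4=O_p(\sqrt N\epsilon)$, and hence $|\hat u|_4=O_p(\sqrt N)$.

Put $\hat F=X(I-G)A=F+UA-XGA$. Here $|UA|_4=O_p(\nu^{-1/2})$, and
$$|XGA|_2\le C\|XG\|\|GA\|/\sqrt T=O_p(\sqrt\omega\,\kappa/\nu).$$
So $\hat F$ has rank $k$ with probability tending to one, and it then spans the principal components. The least squares coefficient of $Q$ on $\hat F$ is $\tilde\psi=\psi+O_p(\epsilon)$. Thus
$$KQ-\bar Q=\{F(\psi-\tilde\psi)-UA\tilde\psi\}+XGA\tilde\psi.$$
The term in braces is $O_p(\epsilon)$ in $|\cdot|_4$. For the last term I use $\max_t\|\hat u_t\|\le\|XG\|=O_p(\sqrt{T\omega})$. Hölder's inequality shows that the series $\hat u_t(KQ)_t-\tilde u_t\bar Q_t$ has $|\cdot|_2$ norm
$$O_p\big(\sqrt N\epsilon+\sqrt T\,\omega\kappa/\nu\big)=O_p(\sqrt N\epsilon).$$
By Lemma 1,
$$[\hat z\circ KQ-z\circ\bar Q]_b=O_p(\sqrt b\,\epsilon\|s\|)=o_p(\|s\|),\qquad|\hat z-z|_2=O_p(\epsilon\|s\|).$$

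**Step 2 (true scores).** Condition on $S$ and put $g_t=z_t\bar Q_t/\|s\|$, which is bounded in $L^{4+\pi}$. Its mean is $O(N^{-1/2})$, so centering changes $[g]_b$ by $O(\sqrt{b/N})=o(1)$. After centering,
$$\Big|\mathbb E[g]_b^2-\frac V{\|s\|^2}\Big|\le C\sum_j\min(1,j/b)\,\mathfrak a_j^{\pi/(2+\pi)}\to0.$$
Now use Davydov's inequality with $l=2+\pi/2$ and the bound $\mathfrak a_j^{\pi/(4+\pi)}\le Cj^{-1/2}$. Each sample autocovariance at a lag below $b$ has variance at most $C(b+\sqrt T)/T$. So $[g]_b^2$ has standard deviation $O(bT^{-1/4})=o(1)$. With Step 1, for both $Q$,
$$[\hat z\circ KQ]_b^2=V+o_p(\|s\|^2).\tag{C.4}$$

The pair $(\Pi S,\text{shocks})$ has the same law as $(S,\text{shocks})$. Hence (4) and (C.4) also hold with $\Pi S$ in place of $S$.

**Step 3 (local values).** Let $h=\phi_0-\phi=O_p(1/(\sqrt T\|s\|))$. The bounds below are uniform over such $h$. Let $\hat z^*$ be the instrument built from either $S$ or $\Pi S$.

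Since $KX=XG$, equation (1) gives $\Delta Kp=\hat z+K(\bar v-\varepsilon)$. Also,
$$\max_t|\hat z_t|\le T^{1/4}|z|_4+\|\hat z-z\|=O_p\big((T^{1/4}+\sqrt T\epsilon)\|s\|\big).$$
With (C.4), this gives
$$|h|\,[\hat z^*\circ Kp]_b=O_p\big(T^{-1/2}+\sqrt b\,(T^{-1/4}+\epsilon)\|s\|\big)=o_p(\|s\|).$$
So $h$ does not affect the denominator of either statistic to first order. By Appendix C.3, the observed statistic is $|\hat\phi^{PC}-\phi_0|/\mathrm{se}+o_p(1)$.

For the permuted instrument,
$$\frac{\Delta\hat z^{*\prime}p}T=(\Pi s)'G\hat\Sigma s+O_p(\|s\|/\sqrt T).$$
Here $\|G\hat\Sigma s\|\le\|XG\|\|\hat z\|/T=O_p(\sqrt\omega\|s\|)$ and $\omega=o(N)$. By Lemma 1, the right side is $o_p(\|s\|^2)$. The permuted statistic is therefore $|Z(\Pi S)|+o_p(1)$.

**Step 4 (permutation distribution).** Let $\Pi_1$ and $\Pi_2$ be independent permutations. By (A.1), $\mathcal V=\operatorname{Var}(\sqrt T\xi)$ has bounded norm. Lemma 1 gives $(\Pi_1s)'\mathcal V\,\Pi_2s=O_p(\|s\|^2/\sqrt N)$. The central limit theorem and the Cramér–Wold device then give
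$$\big(Z(\Pi_1S),Z(\Pi_2S)\big)\to_dN(0,I_2).$$
So for $x\ge0$, the variable $\mathbb P_\Pi(|Z(\Pi S)|\ge x)$ has mean tending to $2\Phi(-x)$ and variance tending to zero. Monotonicity makes this convergence uniform in $x$. With Step 3, the first claim follows.

By (2), $\rho=O(T^{-1/2})$. Theorem 2 thus confines $\mathcal C^R_{\alpha'}$ to within $O_p(\mathrm{se})$ of $\phi$, and the second claim follows from the first. ∎

### C.5 Sufficiency in Theorem 5

In $\mathcal E(\nu)$ we may take $\omega=1+N/T$. Theorem 4 then gives sufficiency in part 1.

For part 2, use $\hat\phi^{PC}$ when $N/T\le\sqrt\nu$, where part 1 applies. In the remaining case, $\kappa\to\infty$ and $\nu/\kappa\to\infty$.

Split the dates into two halves, with panels $X_1$ and $X_2$. Subscripts on $F$ and $U$ refer to the same halves. Let $P_1$ project on the row space of $X_1$, and let $K_2$ project off the first $k$ left singular vectors of $X_2P_1$. Define $K_1$ symmetrically. Put $\tilde K=\operatorname{diag}(K_1,K_2)$ and use the instrument $\hat z=\tilde KXs$.

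Take a unit vector $w=\Lambda a$, so that $\|a\|\le\nu^{-1/2}$. The vector
$$g=X_1'F_1(F_1'F_1)^{-1}a=w+U_1'F_1(F_1'F_1)^{-1}a$$
lies in the row space of $X_1$. By (A.1), uniformly in $w$, we have $w'g=1+o_p(1)$ and $\|g\|=O_p(1+\kappa/\sqrt\nu)$. Hence
$$\sup_w\frac1{\|P_1w\|}\le\sup_w\frac{\|g\|}{w'g}=O_p(1+\kappa/\sqrt\nu).$$
The projection $P_1$ has rank at most $T$ and is independent of $U_2$, so $\|U_2P_1\|=O_p(\sqrt T)$. Also $\|K_2X_2P_1\|\le\|U_2P_1\|$, so $\|K_2F_2\Lambda'P_1\|\le2\|U_2P_1\|$. Combining these bounds for both halves,
$$\frac{\|\tilde KF\Lambda'\|}{\sqrt T}=O_p\Big(1+\frac\kappa{\sqrt\nu}\Big)=o_p(\kappa),\qquad\frac{\|\tilde KF\|}{\sqrt T}=O_p\Big(\frac1{\sqrt\nu}+\frac\kappa\nu\Big)=o_p(1).$$
As in (C.3), $I-K_j$ is then within $o_p(1)$ of the projection on $F_j$. By (A.1) and $\|\Lambda's\|=O_p(\|s\|)$, it follows that
$$\|\tilde KQ-\bar Q\|=o_p(\sqrt T),\qquad\|\hat z-z\|=o_p(\sqrt T\|s\|).$$
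Since $\|U\|=O_p(\sqrt N)$,
$$\frac{X'\tilde KQ}T=\frac{\Lambda F'\tilde KQ}T+\frac{U'\tilde KQ}T=\xi+o_p(\kappa).$$
Lemma 1 gives (4), and Appendix C.3 gives (3). ∎

## Appendix D. Lower Bounds

### D.1 A Location Problem

Let $(x_t,g_t)$ be centered Gaussian and i.i.d. over $t$, with $e'x_t=0$. Independently draw $\eta_t\sim N(0,1)$ and $\zeta_t\sim N(0,1/N)$. Let $\theta=1/\Delta$ range over $[-2,-1]$.

Hold fixed the elasticity that is not being estimated, and set the error of its equation to $\zeta_t$. Define the other error by $\bar v_t-\varepsilon_t=\Delta(g_t+\eta_t)$, and put $v_t=x_t+e\bar v_t$. By (1),
$$p=\theta Xs+g+\eta.\tag{D.1}$$
The data are equivalent to $(S,X,p,\zeta)$, and $\zeta$ is independent noise. An estimator of $\phi$ gives an estimator of $\Delta$. Truncating it to $[-1,-1/2]$ and inverting gives an estimator of $\theta$ with at most four times the error.

**Factor version.** Suppose that $x_t=\lambda f_t+\tilde u_t$, where $f_t\sim N(0,1)$ is independent of $\tilde u_t$ and $g_t$ is a bounded multiple of $f_t$. Suppose also that $\nu\le\|\lambda\|^2\le3\nu$, and that $\operatorname{Var}(\tilde u_t)-D$ has norm at most $1/2$ and rank at most two.

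These economies belong to $\mathcal E(\nu)$. To see this, put $u_t=\tilde u_t+e\bar u_t$ and $F_{1t}=\bar v_t-\bar u_t$, where $\bar u_t$ is chosen as follows.

- For demand, $\bar u_t$ is the residual from projecting $\zeta_t$ on $\zeta_t-\Delta\eta_t$.
- For supply, write $\eta_t$ as a sum of independent $N(0,1/N)$ and $N(0,1-1/N)$ variables, and let $\bar u_t$ be $\Delta$ times the first.

In both cases $u_t$ is independent of $(F_{1t},f_t,\varepsilon_t)$, and $N\operatorname{Var}(\bar u_t)\in[1/4,1]$.

Further, $\bar Q_t=\zeta_t\mp\Delta\eta_t$, $V=(\Delta^2+1/N)s'\Omega s$ and $\Gamma=s'\Omega s/\Delta$. Lemma 1 gives $s'\Omega s=\|s\|^2(1+o_p(1))$. By the delta method, an estimator that satisfies (3) yields $\tilde\theta$ with
$$\mathbb P\big(|\tilde\theta-\theta|\le1/(\sqrt T\|s\|)\big)\to2\Phi(1)-1.\tag{D.2}$$
Convergence along every sequence of such economies is uniform convergence. So (D.2) also holds under any prior that gives them mass tending to one.

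**Lemma 2.** *Let $\theta$ be uniform on $[-2,-1]$ and independent of $(\mathcal I,W)$. Suppose $\tilde\theta$ depends only on $\mathcal I$, $\theta+W$ and independent noise. For $\mathcal I$-measurable $\ell$,*
$$\mathbb P(|\tilde\theta-\theta|\le\ell\mid\mathcal I)\le\sup_a\mathbb P(|W-a|\le\ell\mid\mathcal I)+\mathbb E(|W|\mid\mathcal I).$$
*If $W$ is conditionally centered Gaussian with variance at least $\sigma^2$, the left side is at most $2\Phi(\ell/\sigma)-1+\sigma$.*

*Proof.* Condition on $\mathcal I$ and the noise. The probability that $y=\theta+W$ falls outside $[-2,-1]$ is at most $\mathbb E|W|$. After a change of variables from $\theta$ to $y$, the remaining probability is at most
$$\int_{-2}^{-1}\mathbb P(|\tilde\theta(y)-y+W|\le\ell)\,dy.$$
This gives the first bound. In the Gaussian case, treat the variance in excess of $\sigma^2$ as independent noise. ∎

I also use the ridge identity, for positive definite $B$:
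$$a'(I+ZBZ')^{-1}a=\min_w\{\|a-Zw\|^2+w'B^{-1}w\}.\tag{D.3}$$

### D.2 Proof of Theorem 3

Let $x_t\sim N(0,\Sigma)$ and $g=X\beta$. For a small $\epsilon$, draw $\beta\sim N(0,\sigma_\beta^2D)$ with $\sigma_\beta^2=\epsilon r_0^2/N$. By Markov's inequality, $\|\beta\|\le r_0$ and $\beta'\Sigma\beta\le1$ with probability at least $1-(1+M)\epsilon$. For such $\beta$, Assumption 2 holds and $r\le\|\beta\|\le r_0$.

Given $\mathcal I=(S,X)$, we have $p\sim N(\theta Xs,I+\sigma_\beta^2XX')$. The generalized least squares estimator $\theta+W$ is sufficient, and $W$ is Gaussian. Restricting (D.3) to multiples of $s$ gives
$$\operatorname{Var}(W\mid\mathcal I)\ge\frac1{\|Xs\|^2}+\frac{\sigma_\beta^2}{\|s\|^2}.$$
This bound is immediate when $r_0=0$.

By Lemma 1, $\|Xs\|^2\le T\|s\|^2/\epsilon$ with probability at least $1-2M\epsilon$. Let $\ell_0$ be the minimum displayed in the theorem. On this event, apply Lemma 2 with $\sigma=\sqrt{\epsilon/2}\,\ell_0$ and $\ell=\epsilon\ell_0$.

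Under the prior, $\mathbb P(|\tilde\theta-\theta|\le\epsilon\ell_0)\le2M\epsilon+C\sqrt\epsilon$. For small $\epsilon$, some admissible $(\theta,\beta)$ therefore has probability at most $\delta$. Take $c=\epsilon/4$. ∎

### D.3 Lower Bounds in Theorem 5

Suppose the condition in part 1 or part 2 fails. Along a subsequence, one of the following then holds for some constant $c$:

- (a) $\nu\le cT/N$;
- (b) $N/T\to\infty$ and $\nu\le c\sqrt{N/T}$, for part 2;
- (c) $N/T\to\infty$ and $\nu\le cN/T$, for part 1.

**Case (a) and part 3.** Let $x_t=\lambda_0f^0_t+u^0_t$, where $e'\lambda_0=0$, $\|\lambda_0\|^2=2\nu$, and $f_t^0\sim N(0,1)$ and $u^0_t\sim N(0,D)$ are independent. Put $g_t=\chi f^0_t+\beta'u^0_t$. Use the independent priors
$$\beta\sim N(0,\sigma_\beta^2D),\quad\sigma_\beta^2=\frac1{400N\nu},\qquad\chi\sim N(1,\sigma_\chi^2),\quad\sigma_\chi^2=\Big(\frac1T+\sigma_\beta^2\Big)^{1/2}.$$
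With probability tending to one, $\chi\in[1/2,2]$ and $\beta_1=\beta/\chi$ has norm at most $1/(10\sqrt\nu)$. On this event, define
$$f_t=\frac{g_t}{\operatorname{sd}(g_t)},\qquad\lambda=\operatorname{Cov}(x_t,f_t)=\frac{\lambda_0+\beta_1}{\sqrt{1+\|\beta_1\|^2}},\qquad\tilde u_t=x_t-\lambda f_t.$$
Then $\nu\le\|\lambda\|^2\le3\nu$. The matrix $\operatorname{Var}(\tilde u_t)-D=\lambda_0\lambda_0'-\lambda\lambda'$ has norm at most
$$2\nu\|\beta_1\|^2+2\sqrt{2\nu}\|\beta_1\|+\|\beta_1\|^2<1/2.$$
So this is a factor version of (D.1).

Take $\mathcal I=(S,f^0,U^0)$. Given $\mathcal I$, the vector $p-f^0$ is Gaussian with mean $\theta Xs$, and $Xs=f^0(\lambda_0's)+U^0s$. Let $\theta+W$ be the generalized least squares estimator. Apply (D.3) with $Z=(f^0,U^0)$. Set the first coordinate of $w$ to $\lambda_0's$ and the rest to a multiple of $s$. This gives
$$\frac1{\operatorname{Var}(W\mid\mathcal I)}\le\frac{(\lambda_0's)^2}{\sigma_\chi^2}+\Big(\frac1{\|U^0s\|^2}+\frac{\sigma_\beta^2}{\|s\|^2}\Big)^{-1}=\frac{\|s\|^2(1+o_p(1))}{1/T+\sigma_\beta^2},$$
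because $\lambda_0's=O_p(\|s\|)$. Lemma 2 now gives part 3, as in Appendix D.2.

In case (a), $T\sigma_\beta^2\ge2c'$ for some $c'>0$. Apply Lemma 2 with $\ell=1/(\sqrt T\|s\|)$ and $\sigma=\sqrt{1+c'}\,\ell$. The probability in (D.2) is at most $2\Phi((1+c')^{-1/2})-1+o(1)$, which contradicts (D.2).

**Case (b).** Let $x_t=\lambda f_t+\tilde u_t$ with $\tilde u_t\sim N(0,D)$, and let $g=f$. Draw $\lambda\sim N(0,aD)$ with $a=2\nu/N$. This is a factor version with probability tending to one. Here $aT\to0$ and $Na^2T=O(1)$.

Choose an orthonormal basis of $e^\perp$ whose first vector is $s/\|s\|$. Let $x^{(1)},\dots,x^{(N-1)}$ be the columns of $X$ in this basis. Given $(S,f)$, they are i.i.d. $N(0,H)$ with $H=I+aff'$. Put
$$\iota=\frac{x^{(1)}}{\|x^{(1)}\|},\qquad w=\iota'f,\qquad\mathcal I=(S,X,f-w\iota).$$
By (D.1), the statistic $\theta+W$ with $W=(w+\iota'\eta)/\|Xs\|$ is sufficient given $\mathcal I$. Also $\|Xs\|^2=T\|s\|^2(1+o_p(1))$.

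Let $\mathsf p$ be the density of $w$ given $\mathcal I$. Its logarithmic derivative is the derivative of the log density of $(f,X)$, with respect to $f$, in the direction $\iota$:
$$-\iota'f+\sum_j\ell_j,\qquad\ell_j=a\big\{(\iota'H^{-1}x^{(j)})(f'H^{-1}x^{(j)})-\iota'H^{-1}f\big\}.$$
Given $(f,x^{(1)})$, the terms with $j\ge2$ are independent and centered, with variances at most $2a^2\|f\|^2$. Their sum has second moment at most $2Na^2T=O(1)$.

For the other terms, we have $\mathbb E\|x^{(1)}\|^2=O(T)$, $\mathbb E(f'x^{(1)})^2=O(T)$ and $\mathbb E\|x^{(1)}\|^{-2}\le1/(T-2)$. Hence $\mathbb E|\iota'f|=O(1)$. Since $H^{-1}f=f/(1+a\|f\|^2)$,
$$\mathbb E|\ell_1|\le a\,\mathbb E\big(\|x^{(1)}\||f'x^{(1)}|+\|f\|\big)=O(aT).$$
Thus $\mathbb E\sup\mathsf p\le\mathbb E\int|\mathsf p'|\le C_0$ for a constant $C_0$. So $\sup\mathsf p\le2C_0$ with probability at least $1/2$.

Let $\Psi(x)=\mathbb P(|x+N(0,1)|\le1)$, which is strictly decreasing in $|x|$. When $\sup\mathsf p\le2C_0$, no interval of radius $1/(8C_0)$ holds more than half the mass of $w$. Therefore
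$$\sup_x\mathbb P(|w+\iota'\eta-x|\le1\mid\mathcal I)\le\tfrac12\Psi(0)+\tfrac12\Psi\big(1/(8C_0)\big).$$
Off this event, the supremum is at most $\Psi(0)=2\Phi(1)-1$. Since $\mathbb E(|W|\mid\mathcal I)\to_p0$, Lemma 2 contradicts (D.2).

**Case (c).** Let $B_t$ be i.i.d. Bernoulli$(1/2)$. Let $F_t$ and $\eta_t$ be $\sqrt2B_t$ times independent standard normals. Let $u_t$ be $\sigma_t$ times an independent $N(0,I)$ vector, where $\sigma_t^2=1$ if $B_t=1$ and $\sigma_t^2=c+3$ otherwise. Take $k=1$, $\|\Lambda\|^2=\nu$ and $\varepsilon_t=F_{1t}=F_t+\eta_t$. This sequence lies in $\mathcal E(\nu)$, and $V=\|s\|^2(1+o(1))$ for both equations.

Since $T/N\to0$ and $\|F\|\|U\Lambda\|/N=O_p(T\sqrt\nu/N)=o_p(1)$, we have in norm
$$\frac{XX'}N=\operatorname{diag}(\sigma_t^2)+\frac\nu NFF'+o_p(1).$$
The leading matrix is block diagonal. It equals $(c+3)I$ on the dates with $B_t=0$, and has norm at most $c+1+o_p(1)$ on the other dates. So the top eigenvector $\hat f$ of $XX'$ has $o_p(1)$ mass on the dates with $B_t=1$.

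Apart from the term $e'u_t/N$, the error $Q_t$ vanishes when $B_t=0$. Hence $\hat f'Q=o_p(\sqrt T)$, and
$$\|(I-G)X'Q\|/T\le\|X\||\hat f'Q|/T=o_p(\kappa).$$
Lemma 1 gives $\sqrt T\,s'\Lambda/\|s\|=O_p(1)$, and $F'Q/T\to_p1$. Therefore
$$\frac{\hat z'Q}{\sqrt T\|s\|}=\frac{\sqrt T\,s'\Lambda}{\|s\|}+\frac{z'Q}{\sqrt T\|s\|}+o_p(1).$$
Given $S$, the first term is constant and the second tends to $N(0,2)$.

By Lemma 1, $\hat z-z=F\Lambda's-X(I-G)s$ has norm $O_p(\|s\|)$. The denominator thus behaves as in Appendix C.3. It follows that
$$\limsup\mathbb P(|\hat\phi^{PC}-\phi|\le\mathrm{se})\le2\Phi(1/\sqrt2)-1,$$
so (3) fails. ∎
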